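\documentclass[]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{cond}[definition]{Conditions}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}^1}
\newcommand{\Tor}{\mathrm{Tor}_1}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tor}{\mathrm{t}}
\renewcommand{\bar}{\overline}
\renewcommand{\to}{\longrightarrow}

\begin{document}

\title{Mittag-Leffler modules modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rothmaler's description of the modules that are Mittag-Leffler with respect to the absolutely pure modules: they are those whose largest torsion-free factor is Mittag-Leffler or, equivalently, almost projective, Cor.~\ref{RD} and~\ref{Ore}. The proof uses only basic properties of tensor products. It needs neither the RD property nor heredity of the torsion theory and works, with `flat' for `torsion-free,' over every right semi-hereditary ring, Thm.~\ref{main}. The description holds over no other ring, Prop.~\ref{optimal}.
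\end{abstract}

\maketitle

Let $R$ be an associative ring with $1$ and $\mathcal K$ a class of right $R$-modules. A left $R$-module $M$ is \emph{$\mathcal K$-Mittag-Leffler} if the natural map
$$\rho_M:\Big(\prod_i N_i\Big)\otimes M\to\prod_i(N_i\otimes M)$$
is injective for every family of modules $N_i\in\mathcal K$. When $\mathcal K$ consists of all right modules, one obtains the \emph{Mittag-Leffler} modules of Raynaud and Gruson \cite{RG}. Our concern is $\mathcal K=\sharp$, the class of absolutely pure right modules.

The main theorem of \cite{Tf} deals with a right semi-hereditary RD-ring over which Hattori's torsion theory is hereditary. It says that $M$ is $\sharp$-Mittag-Leffler if and only if its largest torsion-free factor $F=M/\T(M)$ is Mittag-Leffler, and it expresses this by the almost projectivity conditions listed in Conditions~\ref{cond} below \cite[Thm.~6.3 and 6.8]{Tf}. For an abelian group the condition is that $F$ be $\aleph_1$-free.

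The proof in \cite{Tf}, the only one we know of, first translates the problem by elementary duality into one about finite generation of pp types. To pass from $M$ to $F$ it introduces an auxiliary preradical, identifies it with $\T$ on countably generated modules by means of free realizations, and then uses heredity of the torsion theory and purity of $\T(M)$. To see that a flat $\sharp$-Mittag-Leffler module is Mittag-Leffler \cite[Thm.~3.9]{Tf}, it constructs a dense system of countably generated, relatively pure submodules, proves these projective, and quotes the description of flat Mittag-Leffler modules by such systems. This last step was later generalized, again by means of pp formulas, in \cite[Thm.~5.12]{Strict}. Almost projectivity is finally drawn from structure theorems of Raynaud--Gruson and Albrecht--Bass.

We use none of this. Three observations take its place.

First, $D\otimes M=D\otimes F$ for every $D\in\sharp$. As $\sharp$ is closed under products, $\rho_M$ and $\rho_F$ are \emph{the same map} for families from $\sharp$. Behind this is Hattori's remark that divisible tensor torsion is zero \cite[Prop.~14]{Hat}, which serves in \cite[Prop.~5.1]{Tf} and \cite[Ex.~4.5]{MLII} to show that torsion modules are $\sharp$-Mittag-Leffler.

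Second, if $F$ is flat, injectivity of $\rho_F$ depends only on the kernels of the maps $R^n\to N_i$, and injective modules $N_i$ already supply all possible kernels. What injectivity amounts to is that, for each $\bar a\in F^n$, there is a least submodule $K\subseteq R^n$ with $\bar a\in K\otimes F$. That this characterizes the flat Mittag-Leffler modules is due to Raynaud and Gruson \cite[II.2.1.8]{RG}; the proof is included in that of Theorem~\ref{content}.

Third, over a right semi-hereditary ring this $K$ is finitely generated projective, and its minimality says precisely that $\bar a$, read as a map $\Hom(K,R)\to F$, is a pure embedding. So the required projective pure submodules can simply be written down.

Sections~\ref{back}--\ref{torsion} contain the whole proof and assume textbook material only. Section~\ref{RDrings} restates the result in the terms of \cite{Tf}.

\section{Background}\label{back}

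\subsection{Tensor products and purity}
Modules are left modules unless we say otherwise, but $R^n$ is always the \emph{right} module of columns of length $n$. A map $u$ is a \emph{pure embedding} if $N\otimes u$ is injective for all right modules $N$. A pure submodule with finitely presented factor is a direct summand. A right module $D$ is \emph{absolutely pure} if $\Ext(X,D)=0$ for all finitely presented $X$. Thus $\sharp$ contains the injective modules and is closed under products.

The character functor $(-)^*=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ is exact and reflects isomorphisms, and $(D\otimes M)^*\cong\Hom(M,D^*)$ naturally. For right modules $N$ and $K$, with $K$ finitely generated projective, there are the natural isomorphisms
\begin{equation}\label{dual}
N\otimes\Hom(K,R)\cong\Hom(K,N),\qquad K\otimes N^*\cong\Hom(K,N)^*.
\end{equation}

Flat modules are closed under extension. By the equational criterion for flatness, a module is flat as soon as each of its finite subsets lies in a flat submodule. Projective modules are Mittag-Leffler, since the property passes to summands and, for $R^{(J)}$, the map $\rho$ is the inclusion $(\prod N_i)^{(J)}\subseteq\prod N_i^{(J)}$. A general reference is \cite{L}.

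\subsection{Almost projective modules}
We keep the labels of \cite[Conditions~3.10]{Tf}.

\begin{cond}\label{cond}
The following may be required of a module $F$.
\begin{enumerate}[\upshape (A)]
\item $F$ is flat and $\sharp$-Mittag-Leffler.
\item $F$ is flat and Mittag-Leffler.
\item $F$ is \emph{$\aleph_1$-$*$-projective}: every countable subset lies in a countably generated projective pure submodule.
\item $F$ is \emph{$\aleph_0$-$*$-projective}: every finite subset lies in a finitely generated projective pure submodule.
\item $F$ is \emph{$\aleph_1$-projective}: every countably generated submodule is projective.
\end{enumerate}
\end{cond}

\subsection{Two kinds of ring}
$R$ is \emph{right semi-hereditary} if its finitely generated right ideals are projective, and \emph{left countably hereditary} if its countably generated left ideals are. We need one classical fact about each kind, and supply the proofs. In the first, (1) is due to Chase \cite{Ch} and (2) is a special case of a theorem of W\"urfel \cite{Wu}.

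\begin{fact}\label{semi}
Let $R$ be right semi-hereditary.
\begin{enumerate}[\upshape (1)]
\item Submodules and products of flat left modules are flat.
\item $D^*$ is flat for every $D\in\sharp$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Every row $\bar r:R^n\to R$ has projective image, so its kernel is $e_{\bar r}R^n$ for an idempotent matrix $e_{\bar r}$. The equational criterion for flatness of $X$ therefore reads: for all rows $\bar r$ and columns $\bar x\in X^n$, if $\bar r\,\bar x=0$ then $\bar x=e_{\bar r}\bar x$. Such implications pass to submodules and products.

(2) If $I$ is a finitely generated right ideal, $\Hom(R,D)\to\Hom(I,D)$ is onto. By \eqref{dual}, its character dual is $R\otimes D^*\longleftarrow I\otimes D^*$, which is therefore injective.
\end{proof}

The second is the countable version of Kaplansky's theorem on hereditary rings, cf.\ \cite[Sect.~2.1]{C}. It is needed for condition (E) only.

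\begin{fact}\label{count}
Over a left countably hereditary ring, every countably generated submodule $C$ of a projective module is projective.
\end{fact}
\begin{proof}
We may assume $C$ lies in a free module $L$ of countable rank. Let $L_n$ be spanned by the first $n$ basis elements and put $C_n=C\cap L_n$. Each $C_{n+1}/C_n$ embeds in $R$. So if $C_{n+1}$ is countably generated, this factor is projective and $C_n$ is a summand of $C_{n+1}$. It thus suffices to show that all $C_n$ are countably generated, for then $C\cong\bigoplus_n C_{n+1}/C_n$.

If $C$ is finitely generated, then $C=C_m$ for some $m$, and this follows by downward induction. In general, $C$ is the union of countably many finitely generated submodules $X$. By the case just settled, $X/(X\cap L_n)\subseteq L/L_n$ is projective, so $X\cap L_n$ is finitely generated. Hence $C_n$ is countably generated.
\end{proof}

\section{Mittag-Leffler modules}\label{ML}

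\subsection{The content of a tuple}
Let $F$ be flat. For every submodule $K\subseteq R^n$ we may then regard $K\otimes F$ as a subgroup of $R^n\otimes F=F^n$. It consists of the finite sums $\sum_l k_lb_l$ with $k_l\in K$ and $b_l\in F$.

\begin{definition}
$K$ \emph{supports} the tuple $\bar a\in F^n$ if $\bar a\in K\otimes F$. The least support of $\bar a$, if there is one, is the \emph{content} of $\bar a$ in $F$.
\end{definition}

The term is borrowed from \cite{OR}, where $n=1$. A content is finitely generated, since the $k_l$ in a representation of $\bar a$ generate a support. As $-\otimes F$ preserves kernels, for any support $K$ of $\bar a$ and any map $f:K\to N$ we have
\begin{equation}\label{ker}
(f\otimes F)(\bar a)=0\iff\ker f\text{ supports }\bar a.
\end{equation}

\begin{thm}\label{content}
The following are equivalent for a flat module $F$ over any ring.
\begin{enumerate}[\upshape (i)]
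\item $F$ is $\sharp$-Mittag-Leffler.
\item Every tuple in $F$ has a content.
\item $F$ is Mittag-Leffler.
\end{enumerate}
\end{thm}
\begin{proof}
The elements of $(\prod N_i)\otimes F$ are those of the form $z=(f\otimes F)(\bar a)$, where $\bar a\in F^n$ and $f=(f_i):R^n\to\prod N_i$ for some $n$. By \eqref{ker},
$$\rho_F(z)=0\iff\text{each }\ker f_i\text{ supports }\bar a,\qquad
z=0\iff\bigcap_i\ker f_i\text{ supports }\bar a.$$
So (ii) implies (iii), which trivially implies (i). Assume (i) and let $K_i$ run through all supports of $\bar a$. Embedding $R^n/K_i$ in an injective module $N_i$ gives maps $f_i$ with kernel $K_i$. Then $\rho_F(z)=0$, hence $z=0$, and so $\bigcap_iK_i$ supports $\bar a$.
\end{proof}

\subsection{From contents to projective submodules}
The equivalence of (B), (C) and (D) over semi-hereditary rings is Rothmaler's, see \cite[Fact~3.14]{Tf}. The next proof replaces the structure theorems used there. For a related use of contents, producing free pure submodules over commutative local rings, see \cite[Cor.~3.4.32]{DET}.

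\begin{prop}\label{hull}
Over a right semi-hereditary ring, {\rm (B)} implies {\rm (D)}.
\end{prop}
\begin{proof}
Let $K$ be the content of $\bar a\in F^n$. As a finitely generated submodule of $R^n$, it is projective. So $P=\Hom(K,R)$ is a finitely generated projective left module. Define
$$u:P\to R\otimes F=F,\qquad u(g)=(g\otimes F)(\bar a).$$
This homomorphism takes the coordinate projections $K\to R$ to the entries of $\bar a$. For any right module $N$, the isomorphism \eqref{dual} turns $N\otimes u$ into the map
$$\Hom(K,N)\to N\otimes F,\qquad f\longmapsto(f\otimes F)(\bar a).$$
If $f$ goes to $0$, then $\ker f$ supports $\bar a$ by \eqref{ker}, so $\ker f=K$ and $f=0$. Thus $u$ is a pure embedding.
\end{proof}

\subsection{The way back}
The remaining implications are known as well. For (E) $\Rightarrow$ (B) see \cite{HT}; we use the chain argument from the introduction of \cite{MLII}, with contents in place of pp types.

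\begin{lem}\label{converse}
Over any ring, {\rm (D)} $\Rightarrow$ {\rm (C)} $\Rightarrow$ {\rm (B)} and {\rm (E)} $\Rightarrow$ {\rm (B)}.
\end{lem}
\begin{proof}
Each of (C), (D), (E) makes $F$ flat, as finite subsets lie in flat submodules.

(D) $\Rightarrow$ (C). Given $c_0,c_1,\ldots\in F$, choose finitely generated projective pure submodules $P_0\subseteq P_1\subseteq\ldots$ with $c_j\in P_j$. Each $P_j$ is pure in $P_{j+1}$ with finitely presented factor, hence a summand. So the union is countably generated projective. It is pure because tensor products commute with direct limits.

(C) $\Rightarrow$ (B). Any $z\in(\prod N_i)\otimes F$ is the image of some $z'\in(\prod N_i)\otimes P$ with $P$ projective and pure in $F$. The maps $(\prod N_i)\otimes P\to\prod(N_i\otimes P)\to\prod(N_i\otimes F)$ are both injective, and their composite takes $z'$ to $\rho_F(z)$. So $\rho_F(z)=0$ forces $z'=0$, hence $z=0$.

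(E) $\Rightarrow$ (B). Fix a tuple $\bar a$, and let $C$, $C'$, $C_j$ denote countably generated submodules containing its entries. As $C$ is projective, $\bar a$ has a content $K(C)$ in $C$, and $K(C')\subseteq K(C)$ whenever $C'\supseteq C$. If $C_0\subseteq C_1\subseteq\ldots$ has union $C$, then $K(C)$ supports $\bar a$ already in some $C_m$, whence $K(C_j)=K(C)$ for all $j\geq m$. So the content cannot be made to shrink infinitely often, and there is a $C$ with $K(C')=K(C)$ for all $C'\supseteq C$. Any support of $\bar a$ in $F$ is a support in some such $C'$ and therefore contains $K(C)$. Thus $K(C)$ is the content of $\bar a$ in $F$, and Theorem~\ref{content} applies.
\end{proof}

\section{Torsion theory}\label{torsion}

Let $\T(M)$ be the intersection of the kernels of all maps from $M$ to flat modules. Part (3) of the next lemma says that, over a right semi-hereditary ring, this is the torsion part of $M$ in the torsion theory cogenerated by the flat modules. It is needed only to match our notation with that of \cite{Tf}.

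\begin{lem}\label{factor}
Let $R$ be right semi-hereditary, $M$ a module, and $F=M/\T(M)$.
\begin{enumerate}[\upshape (1)]
\item $F$ is flat.
\item $D\otimes M\to D\otimes F$ is an isomorphism for every $D\in\sharp$.
\item $\T(M)$ is the largest submodule of $M$ having no nonzero map to a flat module.
\end{enumerate}
\end{lem}
\begin{proof}
We use Fact~\ref{semi} throughout.

(1) $F$ embeds in a product of flat modules.

(2) The character dual of this map is $\Hom(F,D^*)\to\Hom(M,D^*)$, which is bijective because $D^*$ is flat.

(3) Any submodule with this property vanishes in $F$, so lies in $\T(M)$. If $g$ maps $\T(M)$ to a flat module, then $M/\ker g$ has the flat submodule $\T(M)/\ker g$ with flat factor $F$. So $M/\ker g$ is flat, whence $\T(M)\subseteq\ker g$.
\end{proof}

\begin{thm}\label{main}
Let $R$ be right semi-hereditary, $M$ a left $R$-module, and $F=M/\T(M)$.
\begin{enumerate}[\upshape (1)]
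\item Conditions {\rm (A) -- (D)} on $F$ are equivalent, and they hold if and only if $M$ is $\sharp$-Mittag-Leffler.
\item If $R$ is also left countably hereditary, the same is true of {\rm (A) -- (E)}.
\end{enumerate}
\end{thm}
\begin{proof}
Given modules $D_i\in\sharp$, their product is in $\sharp$ too. By the lemma, both vertical maps in the commutative square
$$\xymatrix{
(\prod D_i)\otimes M\ar[r]^{\rho_M}\ar[d]&\prod(D_i\otimes M)\ar[d]\\
(\prod D_i)\otimes F\ar[r]^{\rho_F}&\prod(D_i\otimes F)}$$
are isomorphisms. As $F$ is flat, $M$ is $\sharp$-Mittag-Leffler if and only if $F$ satisfies (A).

Now (A) $\Leftrightarrow$ (B) is Theorem~\ref{content}, and (B) $\Rightarrow$ (D) $\Rightarrow$ (C) $\Rightarrow$ (B) by Proposition~\ref{hull} and Lemma~\ref{converse}. For (2), we have (C) $\Rightarrow$ (E) $\Rightarrow$ (B) by Fact~\ref{count} and Lemma~\ref{converse}.
\end{proof}

\section{RD-rings}\label{RDrings}

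What remains is a change of vocabulary. Following Hattori \cite{Hat}, a left module $X$ is \emph{torsion-free} if $\Tor(R/rR,X)=0$ for all $r\in R$, and a right module $D$ is \emph{divisible} if $\Ext(R/rR,D)=0$ for all $r\in R$. The \emph{torsion part} of a module is its largest submodule having no nonzero map to a torsion-free module. An \emph{RD-ring} is a ring over which a submodule $X\subseteq Y$ is pure as soon as $rY\cap X=rX$ for all $r\in R$.

Over an RD-ring, `torsion-free' means `flat' and `divisible' means `absolutely pure' \cite[Lemma~2.16]{PPR}. In particular, $\sharp$ may be read below as the class of divisible right modules. If the ring is also right semi-hereditary, Lemma~\ref{factor}(3) shows that Hattori's torsion part is our $\T(M)$. So Theorem~\ref{main} contains \cite[Thm.~6.3]{Tf}, without the hypothesis made there that the torsion theory be hereditary:

\begin{cor}\label{RD}
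A left module over a right semi-hereditary RD-ring is $\sharp$-Mittag-Leffler if and only if its largest torsion-free factor satisfies one, hence all, of {\rm (A) -- (D)}. If the ring is also left countably hereditary, {\rm (E)} may be added to the list.\qed
\end{cor}

Over a left Ore domain, the elements of $M$ killed by some nonzero scalar form a submodule, $\tor(M)$. We obtain \cite[Thm.~6.8]{Tf}.

\begin{cor}\label{Ore}
Let $R$ be an RD-ring and a left Ore domain, and let $M$ be a left $R$-module.
\begin{enumerate}[\upshape (1)]
\item $M/\tor(M)$ is flat, and $M$ is $\sharp$-Mittag-Leffler if and only if $M/\tor(M)$ satisfies one, hence all, of {\rm (A) -- (D)}.
\item $R$ is left countably hereditary if and only if it is left noetherian, and in this case {\rm (E)} may be added to the list.
\end{enumerate}
\end{cor}
\begin{proof}
RD-domains are semi-hereditary on both sides \cite[Cor.~5.1]{PPR}. Over a domain, `torsion-free' has its usual meaning, so $M/\tor(M)$ is the largest torsion-free factor of $M$, and the previous corollary applies.

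Only the first claim of (2) is left. A left noetherian, left semi-hereditary ring is left hereditary. Conversely, let $I$ be a nonzero projective left ideal, with coordinate maps $g_j:I\to R$ from a dual basis, and let $0\neq a\in I$. Almost all $g_j$ kill $a$. These are zero, since $I/Ra=\tor(I/Ra)$ by the Ore condition. So $I$ is finitely generated. If this applies to every nonzero countably generated left ideal, $R$ is left noetherian.
\end{proof}

The case $R=\mathbb Z$ is \cite[Cor.~6.12]{Tf}. It extends Azumaya and Facchini's description of the torsion-free Mittag-Leffler groups \cite[Prop.~7]{AF}.

\begin{cor}\label{AG}
The $\sharp$-Mittag-Leffler abelian groups are exactly the groups $M$ for which every countable subgroup of $M/\tor(M)$ is free.\qed
\end{cor}

\section{Concluding remarks}

Our definition of $\T(M)$ makes sense over any ring, and so does the statement of Theorem~\ref{main}. Its hypotheses cannot be weakened, however. For part (2) this is seen by taking $M=R$. For part (1) it suffices to look at finitely presented modules, which are always Mittag-Leffler.

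\begin{prop}\label{optimal}
If $M/\T(M)$ satisfies {\rm (D)} for every finitely presented left module $M$, then $R$ is right semi-hereditary.
\end{prop}
\begin{proof}
Let $L$ be the left module of rows of length $n$, let $\bar r=(r_1,\ldots,r_n)\in L$, and put $M=L/R\bar r$. Being finitely generated, $F=M/\T(M)$ is projective by (D). So $L\to F$ splits, and $\Hom(F,R)$ is a summand of $\Hom(L,R)=R^n$. Since $R$ is flat, $\Hom(F,R)=\Hom(M,R)$, which is the kernel of $\bar r:R^n\to R$. Hence the image $\sum_j r_jR$ is projective.
\end{proof}

At the end of \cite{Tf} it is asked what happens over one-sided Ore domains. Over any domain, a module $D\in\sharp$ satisfies $Ds=D$ for $s\neq0$. So over a left Ore domain $D\otimes\tor(M)=0$, and the square in the proof of Theorem~\ref{main} shows that \emph{$M$ is $\sharp$-Mittag-Leffler if and only if $M/\tor(M)$ is}, whether or not $\tor(M)$ is pure.

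The description by almost projectivity of $M/\tor(M)$, on the other hand, fails over every left Ore domain that is not right Ore. Let $Q$ be its division ring of left fractions, and pick nonzero $a,b\in R$ with $aR\cap bR=0$. Given $d\in D\in\sharp$, the map $aR\oplus bR\to D$ with $a\mapsto d$ and $b\mapsto0$ extends to $R$. This gives $d'\in D$ with $d'a=d$ and $d'b=0$, whence $d\otimes q=d'b\otimes b^{-1}aq=0$ for all $q\in Q$. So $D\otimes Q=0$ for all $D\in\sharp$, and $Q$ is a $\sharp$-Mittag-Leffler left module with $\tor(Q)=0$. Taking for $D$ an injective module containing $R$ shows that $Q$ is not flat. It therefore satisfies none of (A) -- (E).

\end{document}
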